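\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rk}{Remark}

\begin{document}
\begin{titlepage}
\title{\bf The exit place of Brownian motion in domains of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
{\it We determine the exact exponential integrability of the exit place of
Brownian motion from open sets of given volume in $\R^n$, $n\ge 3$. The
exponential moment of order $n/(n-1)$ remains uniformly bounded at the critical
coefficient. This extends to space the planar theorems of Chang and Marshall
and of Ess\'en. In all sufficiently high dimensions we also find the best
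bound, and show that only the centered ball attains it. As consequences we
obtain, up to constant factors, the largest possible tail of harmonic measure
and its largest possible moments.}
\end{abstract}
\end{titlepage}

\section{Introduction}\label{sec1}

Loosely put, a Brownian particle can travel far inside a region of small volume
only by following a thin channel, and thin channels are hard to follow. To make
this quantitative, let $B$ be Brownian motion in $\R^n$ started at $0$. For an
open set $D$ containing $0$, write
\[
\tau=\inf\{t>0\colon\ B_t\notin D\},\qquad B^*_\tau=\sup_{t\le\tau}|B_t|.
\]
The law of the exit place $B_\tau$ is the harmonic measure of $D$ at $0$. Let
$\omega_n$ be the volume of the unit ball, and let $\cD$ be the class of open
sets $D\subseteq\R^n$ with $0\in D$ and volume $|D|\le\omega_n$. By scaling,
this normalization covers every open set of finite volume. We ask how large
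$|B_\tau|$ can be, uniformly over $\cD$.

In the plane the answer is a classical chapter of function theory.
\begin{enumerate}
\item[(1)] Let $f$ be analytic in the unit disc, with $f(0)=0$ and Dirichlet
integral at most $\pi$. Beurling (1933) proved that $\{|f|\ge r\}$ has
normalized measure at most $e^{1-r^2}$ on the unit circle. Taking $f$ to be a
conformal map, we get
\[
P(|B_\tau|\ge r)\le e^{1-r^2}
\]
for simply connected $D\in\cD$.
\item[(2)] This bounds the mean of $\exp(c|f|^2)$ only for $c<1$. Chang and
Marshall (1985) proved that the mean is uniformly bounded at the endpoint $c=1$
as well. Marshall (1989) gave a second proof, based on the inequality of Moser
(1971). Andreev and Matheson (1994) conjectured that the identity map is
extremal.
\item[(3)] Ess\'en (1987) removed the assumption of simple connectivity:
\begin{equation}\label{essen}
\sup_{D\in\cD}E\exp(|B_\tau|^2)<\infty\qquad(n=2).
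\end{equation}
\end{enumerate}

Less is known in space. Harmonic majorants of radial functions were studied by
Ess\'en, Haliste, Lewis and Shea (1985). Sakai (1987) considered the least
harmonic majorant of $|x|^p$ and introduced the isoperimetric constants
\[
c(p)=\sup_{D\in\cD}\big(E|B_\tau|^p\big)^{1/p}.
\]
He proved that $c(p)=1$ for $p\le n+2^{1-n}$, and that
\begin{equation}\label{sakai}
C_1p^{(n-1)/n}\le c(p)\le C_2p^{(n-1)/n},\qquad p\ge1,
\end{equation}
with $C_1,C_2$ depending on $n$. Thus $|B_\tau|^{n/(n-1)}$ has some exponential
moment which is bounded on $\cD$. There are also sharp exponential inequalities
in $\R^n$ for traces of monotone Sobolev functions (Pankka, Poggi-Corradini and
Rajala (2008)). These rest on conformal capacity, which is not the capacity
associated with Brownian motion when $n\ge3$. To our knowledge, the analogue of
\eqref{essen} for harmonic measure has remained open in every dimension
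$n\ge3$. The purpose of this article is to prove it and, in high dimensions, to
find the extremal domain.

Let $j$ be the first positive zero of the Bessel function $J_{(n-3)/2}$, so
that $j^2$ is the first Dirichlet eigenvalue of $-\Delta$ in the unit ball of
$\R^{n-1}$. Set
\begin{equation}\label{kappa}
q=\frac n{n-1},\qquad
\kappa=j\Big(\frac{\omega_{n-1}}{\omega_n}\Big)^{1/(n-1)}.
\end{equation}
For $n=2$ these formulas give $q=2$ and $\kappa=1$. For $n=3$ they give $q=3/2$
and $\kappa=2.08\ldots$. From now on $n\ge3$.

\begin{thm}\label{thm1.1}
There is a finite constant $C_n$, depending only on $n$, such that
\[
E\exp\big(\kappa\,(B^*_\tau)^{q}\big)\le C_n\quad\text{for all } D\in\cD.
\]
In particular, $E\exp(\kappa|B_\tau|^q)\le C_n$.
\end{thm}

No faster growth is possible, not even by a slowly increasing factor. This is
part a) of the next result. Part b) replaces \eqref{sakai} by an asymptotic
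formula.

\begin{cor}\label{cor1.2}
a)~~Let $\Psi\colon[0,\infty)\to[0,\infty)$ be nondecreasing. Then
\[
\sup_{D\in\cD}E\,\Psi(|B_\tau|)<\infty\quad\text{iff}\quad
\sup_{r\ge0}\Psi(r)e^{-\kappa r^q}<\infty.
\]
b)~~For fixed $n$, as $p\to\infty$,
\[
c(p)=\Big(\frac p{e\kappa q}\Big)^{(n-1)/n}\big(1+O(1/p)\big).
\]
\end{cor}

\begin{rk}
What is new in Theorem \ref{thm1.1} is the endpoint. Coefficients smaller than
$\kappa$ can be reached with the differential inequality of Carleman (1933), in
the forms given by Huber (1952), Haliste (1965) and Friedland and Hayman (1976).
That inequality bounds harmonic measure by integrating the characteristic
constants of the spherical sections of $D$. For a cylinder of radius $a$ and
length $r$, the integral falls short of the true exponent $jr/a$ by about
$(\frac n2-1)\log(r/a)$. So a power of $r$ is lost when $n\ge3$. We must recover
this loss, and then gain enough to integrate in $r$.
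\end{rk}

The constants in our proof can be followed as $n$ grows. Doing so leads to an
isoperimetric inequality at the critical coefficient, which is the counterpart
in high dimensions of the conjecture of Andreev and Matheson.

\begin{thm}\label{thm1.3}
There is an absolute constant $n_0$ such that for $n\ge n_0$,
\[
E\exp\big(\kappa|B_\tau|^q\big)\le e^{\kappa}\quad\text{for all } D\in\cD.
\]
Equality holds if and only if $D$ is the unit ball centered at $0$, with a
relatively closed polar set possibly removed.
\end{thm}

We also obtain Beurling's estimate in space, with a matching lower bound.

\begin{thm}\label{thm1.4}
There is $c_n>0$, depending only on $n$, such that for all $r>0$,
\[
c_ne^{-\kappa r^q}\le\sup_{D\in\cD}P(|B_\tau|\ge r)
\le\sup_{D\in\cD}P(B^*_\tau\ge r)\le C_ne^{-\kappa r^q}.
\]
\end{thm}

\begin{cor}\label{cor1.5}
Let $u\le1$ be subharmonic in $\{|x|<r\}$, and suppose
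$|\{u>0\}|\le\omega_nR^n$ for some $R>0$. Then
\[
u(0)\le C_n\exp\big(-\kappa(r/R)^q\big).
\]
\end{cor}

The lower bound in Theorem \ref{thm1.4} comes from long thin cylinders. Hence
two quite different kinds of domain compete in Theorem \ref{thm1.3}: those
close to the ball and those close to a needle. In high dimensions we show that
the second kind contribute at most $(e/2)^{n+o(n)}$, whereas the ball gives
$e^{n/2+o(n)}$. We have not computed $n_0$, and this comparison is too rough
for small $n$. It is natural to ask whether Theorem \ref{thm1.3} holds for
every $n\ge3$. We are not able to decide this.

Here is the plan of the article. Section 2 contains estimates for the Green
function and its Dirichlet integral. In section 3 we combine them with a level
set argument to prove Theorems \ref{thm1.1} and \ref{thm1.4} and the two
corollaries. That argument is modeled on the proof of Moser's lemma by Adams
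and Garsia (see Adams (1988)). Theorem \ref{thm1.3} is proved in section 4.

\section{Auxiliary Results}\label{sec2}

We abbreviate
\[
m=n-1,\qquad \beta=\frac n2-1,\qquad \delta=j-\frac{\beta^2}j,\qquad
L=\frac{\omega_n}{\omega_m}=\int_{-1}^1(1-x^2)^{m/2}\,dx.
\]
Then $q=1+1/m$, $\kappa=jL^{-1/m}$ and $4/(n+1)\le L\le4/3$. The first zero of
$J_\mu$ exceeds $\sqrt{\mu(\mu+2)}$ for $\mu>0$, is asymptotic to $\mu$ as
$\mu\to\infty$, and equals $2.40\ldots$ for $\mu=0$ (Watson (1944), Chapter
XV). It follows that $j>\beta$, that $0<\delta<j$, and that
\begin{equation}\label{asym}
\frac jn\to\frac12,\qquad\frac\kappa n\to\frac12,\qquad\frac\delta n\to0
\qquad\text{as } n\to\infty.
\end{equation}
The letter $K$ is reserved for finite positive quantities which depend only on
$n$ and grow subexponentially, that is,
\[
\limsup_{n\to\infty}\,n^{-1}\log K\le0.
\]
Different occurrences of $K$ may stand for different quantities. The growth
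condition matters only for Theorem \ref{thm1.3}.

Let $U_r=\{|x|<r\}$, let $T_r$ be the exit time of $B$ from $U_r$, and put
\[
Q(r)=P(T_r<\tau).
\]
If $|D|<\infty$, then $P(\tau>t)\le(2\pi t)^{-n/2}|D|$, so $\tau<\infty$ a.s.
Define $\rho(r)\ge0$ by requiring the surface measure of $D\cap\partial U_r$ to
be $\omega_m\rho(r)^m$. Thus
\begin{equation}\label{vol}
\int_0^\infty\rho(r)^m\,dr\le L\quad\text{for } D\in\cD.
\end{equation}

For the rest of this section, $D$ is any bounded open set containing $0$. Let
$G_D(\cdot,\cdot)$ be its Green function for $-\Delta$, and let
$G=G_D(0,\cdot)$, extended by $0$ off $D$. Recall that
\[
0\le G(x)\le\Gamma(|x|),\quad\text{where}\quad
\Gamma(r)=\frac{r^{2-n}}{n(n-2)\omega_n},
\]
and that $\zeta G\in H^1_0(D)$ for every Lipschitz $\zeta$ vanishing near $0$.
If $F$ is locally Lipschitz and constant near $0$, then
\begin{equation}\label{dynkin}
EF(B_\tau)=F(0)-\int\nabla G\cdot\nabla F\,dx.
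\end{equation}
For smooth $F$ this is Dynkin's formula $EF(B_\tau)=F(0)+\int G\Delta F\,dx$
followed by an integration by parts. The general case follows by mollifying
$F$.

The first lemma is contained in the result of Sakai (1987) quoted above. Its
planar version goes back to Alexander, Taylor and Ullman (1972). We include a
short proof.

\begin{lem}\label{lem2.1}
We have $E|B_\tau|^n\le|D|/\omega_n$. Consequently, for $s>0$,
\[
Q(s)\le\frac{|D\cap U_s|}{\omega_ns^n}.
\]
\end{lem}

\begin{proof}
By exhaustion and bounded convergence, we may assume $D$ is connected with
smooth boundary. The function $h=\Gamma(|x|)-G$ is harmonic in $D$, and smooth
and positive on $\overline D$. Define a decreasing function $f$ on $(0,\infty)$
by $f(\Gamma(r))=r^n$. Then $f(h)=|x|^n$ on $\partial D$. With $\nu$ the outer
normal and $dS$ surface measure, harmonic measure is
\[
-\partial_\nu G\,dS=\Big(\frac{x\cdot\nu}{n\omega_n|x|^n}+\partial_\nu h\Big)dS.
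\]
By the divergence theorem,
\[
E|B_\tau|^n=\int_{\partial D}\frac{x\cdot\nu}{n\omega_n}\,dS
+\int_{\partial D}f(h)\partial_\nu h\,dS
=\frac{|D|}{\omega_n}+\int_Df'(h)|\nabla h|^2\,dx\le\frac{|D|}{\omega_n}.
\]
For the second assertion, apply the first to $D\cap U_s$.
\end{proof}

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product
of $L^2(S^m)$, where $S^m$ is the unit sphere of $\R^n$. We need the following
result of Sperner (1973); see also Baernstein (2019), Chapter 7.

\medskip
\noindent{\bf Rearrangement Theorem.} {\em Let $f\in H^1(S^m)$, and let $f^*$
be the rearrangement of $|f|$ which is a nonincreasing function of the distance
to a fixed pole. Then $f^*\in H^1(S^m)$, $\|f^*\|=\|f\|$ and
$\|\nabla f^*\|\le\|\nabla f\|$.}\hfill$\square$
\medskip

\begin{lem}\label{lem2.2}
Let $\theta>0$. If $f\in H^1(S^m)$ vanishes outside a set of measure at most
$\omega_m\theta^m$, then
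\[
\|\nabla f\|^2+\beta^2\|f\|^2\ge
\Big[\Big(\frac j\theta-\delta\theta\Big)^+\Big]^2\|f\|^2.
\]
\end{lem}

\begin{proof}
If $\theta\ge1$, then $j/\theta-\delta\theta\le j-\delta=\beta^2/j\le\beta$ and
there is nothing to prove.

Let $\theta<1$. The cap $\{(y,\sqrt{1-|y|^2})\colon\ y\in\R^m,\ |y|<\theta\}$
has measure at least $\omega_m\theta^m$. By the Rearrangement Theorem, we may
assume $f$ vanishes outside this cap. In the coordinates $y$, surface measure
is $(1-|y|^2)^{-1/2}dy$ and $|\nabla f|^2\ge(1-|y|^2)|\nabla_yf|^2$. Hence
\[
\|\nabla f\|^2\ge(1-\theta^2)^{1/2}\int|\nabla_yf|^2dy
\ge(1-\theta^2)^{1/2}\frac{j^2}{\theta^2}\int f^2dy
\ge(1-\theta^2)\frac{j^2}{\theta^2}\|f\|^2.
\]
Now $(1-\theta^2)j^2\theta^{-2}+\beta^2=j^2\theta^{-2}-j\delta$. This number is
positive and at most $j^2\theta^{-2}$, so its square root is at least
$(j^2\theta^{-2}-j\delta)/(j/\theta)=j/\theta-\delta\theta$.
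\end{proof}

Next we study
\[
J(r)=\int_{|x|>r}|\nabla G|^2\,dx,\qquad r>0.
\]
Part b) below is Carleman's method applied to the Dirichlet integral, as in
estimates of Saint-Venant type (Oleinik and Yosifian (1977)). Its useful
feature is that $\delta\rho/u^2$ has a bounded integral along a cylinder, so no
power of $r$ is lost.

\begin{lem}\label{lem2.3}
For $0<s\le r$,

a)~~$J(s)\le\Gamma(s)Q(s)$;

b)~~$\displaystyle J(r)\le2J(s)\exp\Big(-2\int_s^r\Big[\frac j{\rho(u)}
-\frac{\delta\rho(u)}{u^2}\Big]du\Big)$, with the convention $e^{-\infty}=0$.
\end{lem}

\begin{proof}
a)~~Let $\mu(A)=P(B_{T_s}\in A,\ T_s<\tau)$. This is a measure on
$D\cap\partial U_s$ with total mass $Q(s)$. Let
$V=\int G_D(y,\cdot)\,\mu(dy)$ be its Green potential. By the strong Markov
property, $V\le G$ on $D$ and $V=G$ on $D\setminus\overline{U_s}$. In
particular, $V\le\Gamma(s)$ on $D\cap\partial U_s$, so $\mu$ has finite energy.
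The Dirichlet integral of such a potential equals the energy of the measure.
Therefore
\[
J(s)\le\int_D|\nabla V|^2\,dx=\int V\,d\mu\le\Gamma(s)Q(s).
\]

b)~~Since $G$ is harmonic in $D\setminus\{0\}$, we have
$\int\nabla G\cdot\nabla(\zeta G)\,dx=0$ for all radial Lipschitz $\zeta$
vanishing near $0$. It follows that
\begin{equation}\label{flux}
J(r)=-\int_{\partial U_r}G\,\partial_rG\,dS\quad\text{for a.e. } r.
\end{equation}
Put $t=\log r$ and $w(t,\xi)=r^\beta G(r\xi)$ for $\xi\in S^m$. Set
\[
H=\|w\|^2,\qquad\tilde J=J-\beta H.
\]
These are locally absolutely continuous functions of $t$ which vanish for large
$t$. Since $w_t-\beta w=r^{\beta+1}\partial_rG$, formula \eqref{flux} says
\begin{equation}\label{Jt}
\tilde J=-\langle w,w_t\rangle\quad\text{for a.e. } t.
\end{equation}
Also $dJ/dt=-\|w_t-\beta w\|^2-\|\nabla_\xi w\|^2$ and
$dH/dt=2\langle w,w_t\rangle$. Thus
\begin{equation}\label{dJ}
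-\frac{d\tilde J}{dt}=\|w_t\|^2+\beta^2\|w\|^2+\|\nabla_\xi w\|^2.
\end{equation}
The right side is at least $-2\beta\langle w,w_t\rangle=-\beta\,dH/dt$.
Integrating from $t$ to $\infty$ gives $\tilde J\ge\beta H$, and so
\begin{equation}\label{comp}
0\le\tilde J\le J\le2\tilde J.
\end{equation}

For a.e. $t$ with $\rho(r)>0$, Lemma \ref{lem2.2} applies to $w(t,\cdot)$ with
$\theta=\rho(r)/r$. Together with \eqref{Jt}, \eqref{dJ} and the
Cauchy--Schwarz inequality, it shows that for every $k>0$,
\[
-\frac{d\tilde J}{dt}\ge2\min\Big(k,\ \frac j\theta-\delta\theta\Big)\tilde J.
\]
The same is true for a.e. $t$ with $\rho(r)=0$, because there $w=0$ and
$\tilde J=0$. Integrate this differential inequality, let $k\to\infty$, and use
\eqref{comp}.
\end{proof}

\section{Proofs of Theorems \ref{thm1.1} and \ref{thm1.4} and the
Corollaries}\label{sec3}

From here on we write
\[
\Phi(r)=\exp(\kappa r^q).
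\]
The main estimate is the following. We first deduce the results in the title of
this section from it, and then turn to its proof.

\begin{thm}\label{thm3.1}
For all $D\in\cD$,
\[
\int_2^\infty Q(r)\Phi'(r)\,dr\le K\Big(\frac e2\Big)^n.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Since $P(B^*_\tau>r)\le Q(r)$,
\[
E\Phi(B^*_\tau)\le\Phi(2)+\int_2^\infty Q(r)\Phi'(r)\,dr
\le\Phi(2)+K(e/2)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.4}]
The upper bound follows from Theorem \ref{thm1.1} and Chebyshev's inequality.
For the lower bound, fix $r>0$ and define $a>0$ by $a^m(r+a)=L$. The cylinder
\[
D=\{(x_1,y)\in\R\times\R^m\colon\ -a<x_1<r,\ |y|<a\}
\]
has volume $\omega_n$. Let $\varphi$ be the first Dirichlet eigenfunction of
the unit ball of $\R^m$, normalized by $\varphi(0)=\max\varphi=1$. The function
$\sinh(j(x_1+a)/a)\varphi(y/a)$ is harmonic in $D$ and vanishes on $\partial D$
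except on the face $x_1=r$. By optional stopping,
\[
P(|B_\tau|\ge r)\ge\frac{\sinh j}{\sinh(j+jr/a)}\ge(1-e^{-2j})e^{-jr/a}.
\]
Since $\kappa r^{1/m}a=j(ra^m/L)^{1/m}\le j$,
\[
\frac{jr}a=\kappa r(r+a)^{1/m}\le\kappa r^q+\frac{\kappa r^{1/m}a}m
\le\kappa r^q+\frac jm.
\]
So we may take $c_n=(1-e^{-2j})e^{-j/m}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
For nondecreasing $\Psi\ge0$ we have
$E\Psi(|B_\tau|)\ge\Psi(r)P(|B_\tau|\ge r)$. Hence by Theorems \ref{thm1.1} and
\ref{thm1.4},
\[
c_n\sup_{r>0}\frac{\Psi(r)}{\Phi(r)}\le\sup_{D\in\cD}E\Psi(|B_\tau|)
\le C_n\sup_{r>0}\frac{\Psi(r)}{\Phi(r)}.
\]
This gives a). For b), take $\Psi(r)=r^p$. Then the supremum of $\Psi/\Phi$ is
$(p/(e\kappa q))^{p/q}$, and it remains to take $p$th roots.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.5}]
We may assume $u(0)>0$. Let $R'>R$ and $0<r'<r$. Choose an open set
$D\supseteq\{u>0\}$ with $|D|\le\omega_n(R')^n$. Since $u\le0$ on
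$U_r\setminus D$, optional stopping and Theorem \ref{thm1.4}, applied to
$D/R'$, give
\[
u(0)\le Eu(B_{\tau\wedge T_{r'}})\le P(B^*_\tau\ge r')
\le C_n\exp\big(-\kappa(r'/R')^q\big).
\]
Let $R'\to R$ and $r'\to r$.
\end{proof}

Now we prove Theorem \ref{thm3.1}. Replacing $D$ by $D\cap U_k$ does not change
$Q(r)$ for $r<k$. By monotone convergence, we may therefore assume that
$D\in\cD$ is bounded.

For each $r\ge2$ we compare $D$ with the cylinder of length $r$ and volume
$\omega_n$. Its radius $a$ and its aspect ratio $N$ are
\begin{equation}\label{aN}
a=a(r)=(L/r)^{1/m},\qquad N=N(r)=r/a.
\end{equation}
Observe that
\begin{equation}\label{Nrel}
N=L^{-1/m}r^q,\qquad jN=\kappa r^q,\qquad a^n=L/N.
\end{equation}
Put $\eta=1/(2n)$. Since $a^m\le2/3$ and $(1+\eta/2)^m\le e^{1/4}<3/2$,
\begin{equation}\label{room}
(2+\eta)a<2\le r.
\end{equation}
Rescale the sections of $D$ by setting $x(\sigma)=\rho(a\sigma)/a$. Then
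\eqref{vol} becomes $\int_0^\infty x^m\,d\sigma\le N$. Let
\[
W=W(r)=N-\int_2^{N-\eta}x(\sigma)^m\,d\sigma.
\]
This quantity is nonnegative, and it controls the volume near the two ends:
\begin{equation}\label{ends}
|D\cap U_{2a}|+|D\setminus U_{r-\eta a}|\le\omega_ma^nW.
\end{equation}

Define
\[
\psi(x)=\frac1x+\frac{x^m}m-q\quad(x>0),\qquad\psi(0)=\infty.
\]
We will use three properties of this function:
\begin{equation}\label{psi}
\psi(x)\ge0,\qquad x\le2+\psi(x),\qquad x^m\ge e^{-2}(1-m\psi(x)).
\end{equation}
The first is the inequality of arithmetic and geometric means. The second
follows from $x^m\ge1+m(x-1)$. The third is trivial if $\psi(x)\ge1/m$.
Otherwise $1/x\le1+2/m$, and so $x^m\ge e^{-2}$.

We measure the difference between $D$ and the cylinder by the deficit
\[
Y(r)=\int_2^{N-\eta}\psi(x(\sigma))\,d\sigma+\frac Wm\in[0,\infty].
\]
The next lemma shows that a large deficit makes $Q(r)$ much smaller than the
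critical value. The one after it shows that the deficit is large for most $r$.

\begin{lem}\label{lem3.2}
For $r\ge2$,
\[
Q(r)\le K\Big(\frac e2\Big)^n\exp\Big(-\kappa r^q-\frac j2Y(r)\Big).
\]
\end{lem}

\begin{proof}
In this proof $G$ and $J$ refer to the open set $D\cap U_r$. This set has the
same $\rho(s)$ and $Q(s)$ as $D$ for $s<r$.

Let $F$ be the radial function which is $0$ on $U_{r-\eta a}$, is $1$ off
$U_r$, and is linear in $|x|$ in between. By \eqref{dynkin}, the
Cauchy--Schwarz inequality and \eqref{ends},
\begin{equation}\label{far}
Q(r)\le EF(B_{\tau\wedge T_r})
\le\frac{(\omega_ma^nW)^{1/2}}{\eta a}\,J(r-\eta a)^{1/2}.
\end{equation}
By Lemma \ref{lem2.3} a), Lemma \ref{lem2.1} and \eqref{ends},
\begin{equation}\label{near}
J(2a)\le\Gamma(2a)Q(2a)\le\frac{(2a)^{2-n}}{n(n-2)\omega_n}\cdot\frac W{2^nL}.
\end{equation}
By \eqref{room} and Lemma \ref{lem2.3} b), $J(r-\eta a)\le2J(2a)e^{-2I}$, where
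\[
I=\int_2^{N-\eta}\Big[\frac j{x(\sigma)}
-\frac{\delta x(\sigma)}{\sigma^2}\Big]d\sigma.
\]
When this is combined with \eqref{far} and \eqref{near}, the powers of $a$
cancel, and we get
\begin{equation}\label{QI}
Q(r)\le\Big(\frac8{n(n-2)}\Big)^{1/2}\frac{2^{-n}W}{\eta L}\,e^{-I}
\le K2^{-n}We^{-I}.
\end{equation}

If $Y(r)=\infty$, then $I=\infty$ and $Q(r)=0$. So suppose $Y=Y(r)$ is finite.
From the definitions of $\psi$ and $W$,
\[
\int_2^{N-\eta}\frac{d\sigma}x
=\int_2^{N-\eta}\psi(x)\,d\sigma+q(N-2-\eta)-\frac{N-W}m
=N-q(2+\eta)+Y.
\]
By \eqref{psi} and the inequality $\delta<j$,
\[
\delta\int_2^{N-\eta}\frac x{\sigma^2}\,d\sigma
\le\delta\int_2^\infty\frac{2\,d\sigma}{\sigma^2}
+\frac\delta4\int_2^{N-\eta}\psi(x)\,d\sigma\le\delta+\frac j4Y.
\]
Hence
\[
I\ge\kappa r^q+\frac{3j}4Y-\big[jq(2+\eta)+\delta\big].
\]
By \eqref{asym}, the term in brackets is $n+o(n)$, so its exponential is at
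most $Ke^n$. Finally, $W\le mY\le(4m/j)e^{jY/4}$. Substituting these bounds in
\eqref{QI} proves the lemma.
\end{proof}

\begin{lem}\label{lem3.3}
For $\lambda>0$, the set $\{N(r)\colon\ r\ge2,\ Y(r)\le\lambda\}$ has Lebesgue
measure at most $8(1+9m\lambda)$.
\end{lem}

\begin{proof}
Put $\Lambda=1+9m\lambda$. Suppose $2\le r<r'$, with $Y(r)\le\lambda$ and
$Y(r')\le\lambda$. Write $a,N$ and $a',N'$ for the corresponding quantities in
\eqref{aN}. Then $a'<a$.

Since $W(r)\le m\lambda$, inequality \eqref{ends} shows that little volume lies
beyond radius $r$:
\begin{equation}\label{little}
\int_r^\infty\rho(u)^m\,du\le m\lambda a^n.
\end{equation}
On the other hand, $r/a'>2$ by \eqref{room}. Apply the third inequality in
\eqref{psi} to $\rho(a'\sigma)/a'$ for $r/a'<\sigma<N'-\eta$. Since
$Y(r')\le\lambda$, this gives
\begin{equation}\label{much}
\int_r^\infty\rho(u)^m\,du\ge
e^{-2}(a')^n\Big(N'-\eta-\frac r{a'}-m\lambda\Big).
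\end{equation}
(If the range of $\sigma$ is empty, the right side is negative.) Comparing
\eqref{little} and \eqref{much},
\[
(a')^m(r'-r)\le e^2m\lambda a^n+(\eta+m\lambda)(a')^n\le\Lambda a^n.
\]
As $(a')^m=L/r'$ and $a^n=L/N$, this says $1-r/r'\le\Lambda/N$.

Now suppose $N\ge2\Lambda$. Since $q\le2$, and $(1-y)^{-2}\le1+6y$ for
$0\le y\le1/2$,
\[
\frac{N'}N=\Big(\frac{r'}r\Big)^q\le\Big(1-\frac\Lambda N\Big)^{-2}
\le1+\frac{6\Lambda}N.
\]
Thus $N'-N\le6\Lambda$. So the part of our set lying in $[2\Lambda,\infty)$ has
diameter at most $6\Lambda$. The rest has measure at most $2\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
By \eqref{Nrel}, $\Phi'(r)\,dr=je^{\kappa r^q}dN(r)$. Hence by Lemma
\ref{lem3.2}, Fubini's Theorem and Lemma \ref{lem3.3},
\begin{align*}
\int_2^\infty Q(r)\Phi'(r)\,dr
&\le K\Big(\frac e2\Big)^n\int_2^\infty e^{-jY(r)/2}\,dN(r)\\
&\le K\Big(\frac e2\Big)^n\int_0^\infty\frac j2e^{-j\lambda/2}\,
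8(1+9m\lambda)\,d\lambda\\
&\le K\Big(\frac e2\Big)^n.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm1.3}}\label{sec4}

We separate the exits inside $U_2$ from those outside. Lemma \ref{lem2.1}
handles the first kind with something to spare, and we will show that what is
spared pays for the second kind. For $D\in\cD$, set
\[
X=|B_{\tau\wedge T_2}|,\qquad v=1-\frac{|D\cap U_2|}{\omega_n},\qquad
Z=E\big(\Phi(|B_\tau|)-\Phi(2)\big)^+.
\]
Then $0\le X\le2$ and $|D\setminus U_2|\le v\omega_n$. By considering separately
the events $\{T_2<\tau\}$ and $\{T_2\ge\tau\}$, we see that
\begin{equation}\label{split}
E\Phi(|B_\tau|)\le E\Phi(X)+Z.
\end{equation}
Let $b=\kappa/m$, which tends to $1/2$ by \eqref{asym}, and define
\[
g(r)=1+b(r^n-1)-e^{-\kappa}\Phi(r).
\]
Lemma \ref{lem2.1}, applied to $D\cap U_2$, gives $EX^n\le1-v$. Therefore
\begin{equation}\label{inner}
e^{-\kappa}E\Phi(X)\le1-bv-Eg(X).
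\end{equation}
We state two lemmas, finish the proof of the theorem, and then prove the
lemmas.

\begin{lem}\label{lem4.1}
For all sufficiently large $n$, we have $g(2)\ge2^n/4$, $g(1)=0$, and $g>0$ on
$[0,2]\setminus\{1\}$.
\end{lem}

\begin{lem}\label{lem4.2}
For all bounded $D\in\cD$,
\[
Z\le K\Big(\frac e2\Big)^n\big(v+2^nQ(2)\big).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Since $1-\log2<1/2$, it follows from \eqref{asym} that
$K(e/2)^ne^{-\kappa}\to0$ as $n\to\infty$. Choose $n_0$ so large that for
$n\ge n_0$, Lemma \ref{lem4.1} holds, $b\ge1/4$, and the constant of Lemma
\ref{lem4.2} satisfies $K(e/2)^ne^{-\kappa}\le1/8$.

Let $D\in\cD$ be bounded. As $X=2$ on $\{T_2<\tau\}$, Lemma \ref{lem4.1} gives
$Eg(X)\ge2^nQ(2)/4$. By Lemma \ref{lem4.2},
\[
e^{-\kappa}Z\le\frac{v+2^nQ(2)}8\le\frac{bv}2+\frac12Eg(X).
\]
Combined with \eqref{split} and \eqref{inner}, this yields
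\begin{equation}\label{final}
e^{-\kappa}E\Phi(|B_\tau|)\le1-\frac{bv}2-\frac12Eg(X).
\end{equation}
If $D\in\cD$ is unbounded, apply \eqref{final} to $D\cap U_k$ with $k>2$. This
changes neither $v$ nor $X$, and the exit place is a.s. equal to $B_\tau$ for
large $k$. By Fatou's Lemma, \eqref{final} holds for $D$ too. Since $v\ge0$ and
$g(X)\ge0$, the inequality of the theorem follows.

Suppose equality holds. Then $X=1$ a.s., so $B$ a.s. does not leave $D$ before
time $T_1$. Hence $U_1\setminus D$ is polar, and in particular has volume $0$.
Since $|D|\le\omega_n$, the open set $D\setminus\overline{U_1}$ has volume $0$
and is therefore empty. As $D$ is open, $D\subseteq U_1$. Conversely, if $D$ is
$U_1$ with a relatively closed polar set removed, then $|B_\tau|=1$ a.s. and
equality holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem4.1}]
By \eqref{asym},
\[
e^{-\kappa}\Phi(2)=\exp(\kappa(2^q-1))=e^{n/2+o(n)}=o(2^n).
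\]
Thus $2^{-n}g(2)\to1/2$, which gives the first assertion.

In the variable $y=r^n$ we have $e^{-\kappa}\Phi(r)=f(y)$, where
$f(y)=\exp(\kappa(y^{1/m}-1))$. Since $f(1)=1$ and $f'(1)=b$, we see that
$g(r)=\ell(y)-f(y)$, where $\ell$ is the tangent to $f$ at $y=1$. Now
\[
f''(y)=by^{1/m-2}f(y)\Big(by^{1/m}-1+\frac1m\Big).
\]
So $f$ is strictly concave on $[0,y_0]$ and convex on $[y_0,\infty)$, where
$y_0^{1/m}=(1-1/m)/b$. For large $n$ we have $y_0>1$. Then $\ell-f>0$ on
$[0,y_0]\setminus\{1\}$. If $y_0<2^n$, then $\ell-f$ is concave on $[y_0,2^n]$
and positive at both endpoints, so it is positive on that interval as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem4.2}]
{\bf Case 1:} $v\ge1/2$. By Theorem \ref{thm3.1},
\[
Z\le\int_2^\infty Q(r)\Phi'(r)\,dr\le K(e/2)^n\le2K(e/2)^nv.
\]

\noindent{\bf Case 2:} $v<1/2$. Here at most half of the available volume lies
outside $U_2$, and this makes $J$ decay faster than the critical rate. Indeed,
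$\int_2^\infty\rho^m\,du\le L/2$. By H\"older's inequality, for $r\ge2$,
\[
j\int_2^r\frac{du}{\rho(u)}\ge j(r-2)^q(L/2)^{-1/m}=2^{1/m}\kappa(r-2)^q.
\]
Since $\rho\le1+\rho^m$, we also have
$\int_2^\infty\rho(u)u^{-2}\,du\le\frac12+\frac L8<1$. By Lemma \ref{lem2.3} b)
and \eqref{asym},
\begin{equation}\label{fast}
J(r)\le KJ(2)\exp\big(-2\cdot2^{1/m}\kappa(r-2)^q\big).
\end{equation}

Writing $r=\frac14\cdot8+\frac34\cdot\frac43(r-2)$ and using convexity, we get
\[
r^q\le2\cdot8^{1/m}+(4/3)^{1/m}(r-2)^q.
\]
By \eqref{asym}, $\exp(4\kappa8^{1/m})\le Ke^{2n}$. Moreover,
$2^{1/m}-(4/3)^{1/m}\ge m^{-1}\log\frac32$ and $(r-2)^q\ge r-3$. So
\eqref{fast} implies
\[
\Phi(r)^2J(r)\le Ke^{2n}J(2)e^{-\gamma(r-3)},\qquad r\ge2,
\]
where $\gamma=2b\log\frac32$ is bounded away from $0$ and $\infty$, uniformly
in $n$. For $r\ge2$, both $\Phi'(r)^2$ and its derivative are at most
$Kr^2\Phi(r)^2$. Therefore
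\begin{equation}\label{wtd}
\int_{|x|>2}\Phi'(|x|)^2|\nabla G|^2\,dx
=\Phi'(2)^2J(2)+\int_2^\infty\big((\Phi')^2\big)'(r)J(r)\,dr
\le Ke^{2n}J(2).
\end{equation}

Now apply \eqref{dynkin} with $F(x)=(\Phi(|x|)-\Phi(2))^+$. We obtain
\begin{align*}
Z&\le\int_{D\setminus U_2}\Phi'(|x|)|\nabla G|\,dx\\
&\le Ke^n\big(v\omega_nJ(2)\big)^{1/2}
&&\text{(Cauchy--Schwarz and \eqref{wtd})}\\
&\le Ke^n\big(v\,2^{-n}Q(2)\big)^{1/2}
&&\text{(Lemma \ref{lem2.3} a))}\\
&=K\Big(\frac e2\Big)^n\big(v\cdot2^nQ(2)\big)^{1/2}.
\end{align*}
Since $(v\cdot2^nQ(2))^{1/2}\le v+2^nQ(2)$, the proof is complete.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}
\setlength{\itemsep}{1pt}}
\item Adams, D. R. (1988). A sharp inequality of J. Moser for higher order
derivatives. {\it Ann. of Math.} {\bf 128}, 385--398.
\item Alexander, H., Taylor, B. A. and Ullman, J. L. (1972). Areas of
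projections of analytic sets. {\it Invent. Math.} {\bf 16}, 335--341.
\item Andreev, V. V. and Matheson, A. (1994). Extremal functions and the
Chang--Marshall inequality. {\it Pacific J. Math.} {\bf 162}.
\item Baernstein, A. (2019). {\it Symmetrization in Analysis.} Cambridge
University Press.
\item Beurling, A. (1933). {\it \'Etudes sur un probl\`eme de majoration.}
Thesis, Uppsala.
\item Carleman, T. (1933). Sur une in\'egalit\'e diff\'erentielle dans la
th\'eorie des fonctions analytiques. {\it C. R. Acad. Sci. Paris} {\bf 196},
995--997.
\item Chang, S.-Y. A. and Marshall, D. E. (1985). On a sharp inequality
concerning the Dirichlet integral. {\it Amer. J. Math.} {\bf 107}, 1015--1033.
\item Ess\'en, M. (1987). Sharp estimates of uniform harmonic majorants in the
plane. {\it Ark. Mat.} {\bf 25}, 15--28.
\item Ess\'en, M., Haliste, K., Lewis, J. L. and Shea, D. F. (1985). Harmonic
majorization and classical analysis. {\it J. London Math. Soc.} {\bf 32},
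506--520.
\item Friedland, S. and Hayman, W. K. (1976). Eigenvalue inequalities for the
Dirichlet problem on spheres and the growth of subharmonic functions.
{\it Comment. Math. Helv.} {\bf 51}, 133--161.
\item Haliste, K. (1965). Estimates of harmonic measures. {\it Ark. Mat.}
{\bf 6}, 1--31.
\item Huber, A. (1952). \"Uber Wachstumseigenschaften gewisser Klassen von
subharmonischen Funktionen. {\it Comment. Math. Helv.} {\bf 26}, 81--116.
\item Marshall, D. E. (1989). A new proof of a sharp inequality concerning the
Dirichlet integral. {\it Ark. Mat.} {\bf 27}, 131--137.
\item Moser, J. (1971). A sharp form of an inequality by N. Trudinger.
{\it Indiana Univ. Math. J.} {\bf 20}, 1077--1092.
\item Oleinik, O. A. and Yosifian, G. A. (1977). Boundary value problems for
second order elliptic equations in unbounded domains and Saint-Venant's
principle. {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 4}, 269--290.
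\item Pankka, P., Poggi-Corradini, P. and Rajala, K. (2008). Sharp exponential
integrability for traces of monotone Sobolev functions. {\it Nagoya Math. J.}
{\bf 192}, 137--149.
\item Sakai, M. (1987). Isoperimetric inequalities for the least harmonic
majorant of $|x|^p$. {\it Trans. Amer. Math. Soc.} {\bf 299}, 431--472.
\item Sperner, E. (1973). Zur Symmetrisierung von Funktionen auf Sph\"aren.
{\it Math. Z.} {\bf 134}, 317--327.
\item Watson, G. N. (1944). {\it A Treatise on the Theory of Bessel Functions,}
2nd ed. Cambridge University Press.
\end{list}

\end{document}
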